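\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\cu}{\subseteq}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mscr}{\mathscr}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Roller compactifications via Helly's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fioravanti's theorem on Roller compactifications of median spaces. It rests on one lemma, obtained directly from Helly's Theorem: a compatible choice of a point in each interval is realised, on any finitely many intervals, by a point of the space. The same lemma yields the structure of the boundary components without measure theory. A second application of Helly's Theorem proves his duality theorem and removes its local convexity hypothesis.
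\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

In \cite{Fio}, Fioravanti extended the Roller compactification from ${\rm CAT}(0)$ cube complexes to median spaces with compact intervals. The purpose of this note is to give a simpler proof of his main theorem, and of the two theorems accompanying it.

The construction makes sense for every median algebra $M$. Each interval $I=I(x,y)$ comes with a projection $\pi_I(z)=m(x,y,z)$, and we set
\[\overline M:=\Big\{(\xi_I)_I\in\prod_I I ~\Big|~ \pi_I(\xi_J)=\xi_I \text{ whenever } I\cu J\Big\},\qquad \iota(z):=(\pi_I(z))_I.\]
Here $I$ and $J$ range over the intervals of $M$. This is Fioravanti's model\footnote{In \cite{Fio} one asks that $\pi_{I\cap J}(\xi_I)=\pi_{I\cap J}(\xi_J)$ whenever $I\cap J\neq\emptyset$. The two conditions are equivalent, since $I\cap J$ is then an interval.} for the \emph{zero-completion} of Bandelt and Meletiou \cite{BM}. If $M$ has a topology, we give $\overline M$ the topology induced by the product. For a median space $X$ with compact intervals, $\overline X$ is the \emph{Roller compactification}. We write $\partial X:=\overline X\setminus\iota(X)$.

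\begin{thmintro}\label{main}
Let $M$ be a topological median algebra. Then so is $\overline M$, and $\iota\colon M\ra\overline M$ is a continuous injective morphism with convex, dense image. Moreover:
\begin{enumerate}
\item if $M$ has compact intervals, $\overline M$ is compact;
\item if $M$ is locally convex, so is $\overline M$;
\item if $M$ is locally convex, connected and locally compact, $\iota$ is a homeomorphism onto an open subset.
\end{enumerate}
\end{thmintro}

When $M$ is a complete, locally convex median space with compact intervals, this gives the main result of \cite{Fio}, Theorem~C there.

The original proof first embeds $\overline M$ into a space of ultrafilters of halfspaces, and uses this to establish convexity. Density is then obtained by projecting to the convex hull of finitely many intervals. This requires showing that closed convex sets admit gate-projections, that these are continuous and that such hulls are compact. The embedding statement relies on the existence of geodesics and on the Hopf--Rinow Theorem.

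We need none of these ingredients. We show directly that each point of $\overline M$ agrees with a point of $M$ on any finitely many coordinates (Lemma~\ref{key}). Density is then immediate, and convexity is a one-line computation. For part~3, it is enough to notice that convex subsets of a connected median algebra are connected.

For a median space $X$, the formula
\[d(\xi,\eta):=\sup_I d(\xi_I,\eta_I)\in[0,+\infty]\]
extends the metric to $\overline X$. Being at finite distance is an equivalence relation, whose classes are called \emph{components}. Lemma~\ref{key} also leads to a quick proof of Theorem~D of \cite{Fio}.

\begin{thmintro}\label{components}
Let $X$ be a complete median space. Then $X$ is a component of $\overline X$, and all components are complete median spaces. If $X$ has finite rank, the components contained in $\partial X$ have rank at most $\rank(X)-1$.
\end{thmintro}

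Chatterji, Dru\c tu and Haglund \cite{CDH} constructed a measure on the walls of a median space $X$, and with it an isometric embedding of $X$ into a space of ultrafilters $\mc{M}(X)$, the \emph{medianisation}. Definitions are recalled in Section~\ref{measure}.

\begin{thmintro}\label{duality}
Every median space $X$ is dense in $\mc{M}(X)$. In particular, if $X$ is complete, the isometric embedding $X\hookrightarrow\mc{M}(X)$ is onto.
\end{thmintro}

For complete, locally convex spaces this is Theorem~A of \cite{Fio}, which is proved by transfinite induction after a study of null sets of halfspaces. We use instead inner regularity of the measure and a version of Helly's Theorem for compact families of halfspaces.

Finally, four descriptions of $\overline X$ are given in \cite{Fio}, and the extended metric is defined there by means of the measure. We check that the descriptions agree and that the metric is the one above, so that nothing depends on our choice of definitions.

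\begin{thmintro}\label{models}
Let $X$ be a complete median space with compact intervals. Then $\overline X$ is:
\begin{enumerate}
\item the closure of $\iota(X)$ in the product of all intervals;
\item homeomorphic to the horofunction compactification of $X$;
\item isomorphic and isometric to the median algebra of morally measurable ultrafilters, modulo null sets.
\end{enumerate}
These identifications extend the identity of $X$.
\end{thmintro}

Several ideas below come from \cite{Fio}, although we do not rely on any of its results. The auxiliary interval in our proof of Lemma~\ref{key} appears, for another purpose, in the proof of Lemma~4.3 there. The conclusion of Lemma~\ref{key} is implicit in the proof of Lemma~4.10, where it is deduced from convexity and Helly's Theorem. The simplification lies in proving it first and deriving the rest from it. Our formula for $d$ is Proposition~4.24 of \cite{Fio}, and our arguments for completeness and for horofunctions are variants of those given there. Lemma~\ref{compact Helly} is a form of the compactness argument underlying the Stone-type duality for median algebras \cite{Isbell,Roller}.

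The compactification is also treated in Bowditch's monograph \cite{Bow22}. More recently, it has been studied through uniform structures by Megrelishvili \cite{Meg1,Meg2}, compared to profinite completions by Teheux \cite{Teheux}, and developed for median spaces with a strict separation property by Chatterji and Messaci \cite{CM}. We have not been able to compare our arguments in detail with those of \cite{Bow22} and \cite{CM}, and we claim no priority for the extra generality in Theorems~\ref{main} and~\ref{components}.

\medskip
{\bf Structure of the paper.} Section~\ref{prelim} lists the classical facts that we use. Theorem~\ref{main} is proved in Section~\ref{proof of main}, and Theorem~\ref{components} in Section~\ref{cc}. Theorem~\ref{duality} is proved in Section~\ref{proof of duality}, independently of Section~\ref{compactification}. The three parts of Theorem~\ref{models} are obtained in Sections~\ref{proof of main}, \ref{horo} and~\ref{ultra}, respectively.

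\section{Preliminaries.}\label{prelim}

General references are \cite{BH,Isbell,Roller,CDH,Bow13}. Let $(M,m)$ be a median algebra. Its \emph{intervals} are the sets $I(x,y)=\{z\mid m(x,y,z)=z\}$, and $m(x,y,z)$ is the only point of $I(x,y)\cap I(y,z)\cap I(z,x)$. A subset is \emph{convex} if it contains the interval between any two of its points. Intervals are convex, as are preimages of convex sets under morphisms. Theorem~\ref{main} requires only two further facts.

\begin{itemize}
\item[(P)] For $I=I(x,y)$, the map $\pi_I=m(x,y,\cdot)$ is a morphism retracting $M$ onto $I$. The point $\pi_I(z)$ is the only point of $I$ that lies in $I(z,a)$ for all $a\in I$; in particular, it does not depend on the choice of $x,y$. If $I\cu J$, then $\pi_I\circ\pi_J=\pi_I$.
\item[(H)] \emph{Helly's Theorem.} Finitely many pairwise-intersecting, nonempty convex sets have a common point.
\end{itemize}
To see (H) for $n\geq 3$ sets, choose inductively, for $i=1,2,3$, a point lying in all sets except possibly the $i$-th, and take the median. By (P), the set $\overline M$ is a subalgebra of $\prod I$ and $\iota$ is a morphism into $\overline M$. It is injective, since the $I(x,y)$-coordinates of $\iota(x)$ and $\iota(y)$ are $x$ and $y$.

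A \emph{topological median algebra} carries a Hausdorff topology for which $m$ is continuous. It is \emph{locally convex} if each neighbourhood of a point contains a convex neighbourhood of that point.

A \emph{median space} is a metric space in which, for any three points, the three sets of the form $\{z\mid d(x,z)+d(z,y)=d(x,y)\}$ that they determine meet in exactly one point. This defines a median algebra having those sets as intervals. The map $m$ is $1$-Lipschitz in each variable \cite[Section~2]{CDH}, so median spaces are topological median algebras.

A \emph{halfspace} is a subset $\mf{h}\cu M$ such that $\mf{h}$ and $\mf{h}^*:=M\setminus\mf{h}$ are both convex and nonempty; the pair $\{\mf{h},\mf{h}^*\}$ is a \emph{wall}. Note that $m(x,y,z)\in\mf{h}$ if and only if at least two of $x,y,z$ lie in $\mf{h}$. We say that $\mf{h}$ \emph{cuts} a set if both $\mf{h}$ and $\mf{h}^*$ meet it. Halfspaces $\mf{h},\mf{k}$ are \emph{transverse} if $\mf{h}$ cuts both $\mf{k}$ and $\mf{k}^*$. A \emph{$k$-cube} is a subalgebra isomorphic to $\{0,1\}^k$; its halfspaces are its codimension-one faces. The \emph{rank} of $M$ is the supremum of the $k$ for which $M$ contains a $k$-cube. In Proposition~\ref{rank} we will use the following.

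\begin{itemize}
\item[(S)] If $A,B$ are disjoint, nonempty convex sets, there is a halfspace $\mf{h}$ with $A\cu\mf{h}$ and $B\cu\mf{h}^*$ \cite[Section~2]{Roller}.
\item[(R)] A median algebra with $k$ pairwise-transverse halfspaces has rank at least $k$ \cite[Proposition~6.2]{Bow13}.
\end{itemize}

\section{The compactification.}\label{compactification}

\subsection{Finitely many coordinates at a time.}\label{proof of main}

Let $M$ be a median algebra. We say that $z\in M$ \emph{agrees with} $\xi\in\overline M$ on the interval $I$ if $\pi_I(z)=\xi_I$.

\begin{lem}\label{key}
Given $\xi\in\overline M$ and finitely many intervals of $M$, some point of $M$ agrees with $\xi$ on all of them.
\end{lem}
\begin{proof}
The sets $\pi_I^{-1}(\xi_I)$ are convex, so by (H) it suffices to treat two intervals $I,J$. Set $K:=I(\xi_I,\xi_J)$. We show that $\xi_K$ agrees with $\xi$ on $I$; the argument for $J$ is the same.

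By (P), the point $p:=\pi_I(\xi_K)$ lies in $I(\xi_K,\xi_I)\cu K$. Thus the interval $N:=I(\xi_I,p)$ is contained in both $I$ and $K$, and
\[\xi_I=\pi_N(\xi_I)=\xi_N=\pi_N(\xi_K)=m(\xi_I,p,\xi_K)=p.\qedhere\]
\end{proof}

\begin{cor}\label{convex}
For $I=I(x,y)\cu M$ and $\xi\in\overline M$, we have $m(\iota(x),\iota(y),\xi)=\iota(\xi_I)$. In particular, $\iota(M)$ is convex.
\end{cor}
\begin{proof}
Given an interval $J$, let $z$ agree with $\xi$ on $I$ and $J$. The $J$-coordinate of the left-hand side is
\[m(\pi_J(x),\pi_J(y),\pi_J(z))=\pi_J(m(x,y,z))=\pi_J(\xi_I).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The maps $\pi_I$ are continuous. Hence $\iota$ is continuous and $\overline M$ is a closed subalgebra of the topological median algebra $\prod I$. The image of $\iota$ is dense by Lemma~\ref{key} and convex by Corollary~\ref{convex}. Part~1 follows from Tychonoff's Theorem. Part~2 holds because local convexity passes to subalgebras and to products.

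For part~3, let $V$ be an open neighbourhood of $x\in M$ with compact closure; such sets form a basis at $x$. The frontier $F$ of $V$ is compact, so $\iota(F)$ is a closed set not containing $\iota(x)$. By part~2, some convex neighbourhood $U$ of $\iota(x)$ is disjoint from $\iota(F)$. The convex set $\iota^{-1}(U)$ is a union of intervals containing $x$, each of which is a retract of $M$, so it is connected. As it contains $x$ and avoids $F$, it lies in $V$. This shows that $\iota$ is an embedding. By density, the interior of $U$ is contained in the compact set $\iota(V\cup F)$, so $\iota(M)$ is open.
\end{proof}

Since $\overline M$ is closed in $\prod I$ and $\iota(M)$ is dense in it, we have also proved part~1 of Theorem~\ref{models}. From now on, we identify the median algebra $M$ with $\iota(M)$.

\subsection{Horofunctions.}\label{horo}

Let $X$ be a median space with compact intervals and let $o\in X$. The \emph{horofunction compactification} is the closure in $\R^X$ of the set of functions $d(z,\cdot)-d(z,o)$, with $z\in X$.

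\begin{proof}[Proof of part~2 of Theorem~\ref{models}]
For $\xi\in\overline X$ and $x\in X$, set
\[b_{\xi}(x):=d(o,x)-2\cdot d(o,\xi_{I(o,x)}).\]
The map $b\colon\overline X\ra\R^X$ is continuous and $b_z=d(z,\cdot)-d(z,o)$ for $z\in X$. Since $\overline X$ is compact and $X$ is dense, we only need to show that $b$ is injective.

Suppose that $b_{\xi}=b_{\eta}$. Given $x\in X$, consider $u:=m(o,x,\xi)$ and $v:=m(o,u,\eta)$, which lie in $X$ by Corollary~\ref{convex}. As $m(o,u,\xi)=u$, the equality $b_{\xi}(u)=b_{\eta}(u)$ reads $d(o,u)=d(o,v)$. Since $v\in I(o,u)$, this forces $u=v$. Thus $m(o,x,\xi)$ lies in the closed set $I(o,\eta)\cu\overline X$ for every $x\in X$. Letting $x$ tend to $\xi$, we obtain $\xi=m(o,\xi,\eta)$. By symmetry, $\eta=m(o,\xi,\eta)$ as well.
\end{proof}

\subsection{Components and their rank.}\label{cc}

Between two given points of $\overline M$, any finitely many coordinates can be read off from a single one.

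\begin{lem}\label{one interval}
Given $\xi,\eta\in\overline M$ and intervals $I_1,\dots,I_n\cu M$, there is an interval $K\cu M$ such that $\pi_{I_j}(\zeta_K)=\zeta_{I_j}$ for all $\zeta\in I(\xi,\eta)$ and all $j$.
\end{lem}
\begin{proof}
Let $x,y\in M$ agree with $\xi,\eta$, respectively, on all the $I_j$ and set $K:=I(x,y)$. By Corollary~\ref{convex}, we have $\zeta_K=m(x,y,\zeta)$. The $I_j$-coordinate of this point is $m(\xi_{I_j},\eta_{I_j},\zeta_{I_j})=\zeta_{I_j}$.
\end{proof}

\begin{prop}\label{rank}
If $M$ has finite rank $r$, every nonempty convex subset $Z\cu\overline M$ disjoint from $M$ has rank at most $r-1$.
\end{prop}
\begin{proof}
Let $Q\cu\overline M$ be a $k$-cube. It lies in the interval between two opposite vertices, and finitely many coordinates tell its points apart. Lemma~\ref{one interval} thus provides an interval $K$ such that the morphism $\rho\colon\overline M\ra M$ given by $\rho(\zeta):=\zeta_K$ is injective on $Q$. It follows that $\rank(\overline M)=r$.

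Now suppose that $Q\cu Z$. For $1\leq i\leq k$, use (S) to find a halfspace of $M$ that cuts an edge of $\rho(Q)$ in the $i$-th direction, and let $\mf{h}_i$ be its preimage under $\rho$. The halfspaces $\mf{h}_i$ are pairwise transverse, as their traces on $Q$ are. Each of them cuts $Q\cu Z$ and, since $\rho\circ\rho=\rho$, also $\rho(Q)\cu M$. By (S), some halfspace of $\overline M$ separates the convex sets $M$ and $Z$. It is transverse to all the $\mf{h}_i$, so $k+1\leq r$ by (R).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{components}]
The projections $\pi_I$ are $1$-Lipschitz retractions, so $d$ does extend the metric of $X$. Let $\zeta\in I(\xi,\eta)$. Given intervals $I,J\cu X$, Lemma~\ref{one interval} yields an interval $K$ with
\[d(\xi_I,\zeta_I)+d(\zeta_J,\eta_J)\leq d(\xi_K,\zeta_K)+d(\zeta_K,\eta_K)=d(\xi_K,\eta_K)\leq d(\xi,\eta).\]
Taking suprema and using the triangle inequality, we get
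\begin{equation}\label{additive}
d(\xi,\zeta)+d(\zeta,\eta)=d(\xi,\eta)\quad\text{for all }\zeta\in I(\xi,\eta).
\end{equation}
In particular, each component $Z$ is convex. For arbitrary $\xi,\eta,\zeta\in Z$, three applications of \eqref{additive} give
\[d(\xi,\zeta)+d(\zeta,\eta)=d(\xi,\eta)+2\cdot d(\zeta,m(\xi,\eta,\zeta)).\]
Hence the metric and algebraic intervals of $Z$ coincide, and $Z$ is a median space.

Intervals of $X$ are closed, hence complete. A Cauchy sequence in $Z$ therefore converges in each coordinate $I$, uniformly in $I$. The limit lies in the closed set $\overline X\cu\prod I$, and the sequence converges to it with respect to $d$. So $Z$ is complete.

Next, suppose that $d(x,\xi)<+\infty$ for some $x\in X$. Given $\eps>0$, choose $I$ with $d(\pi_I(x),\xi_I)>d(x,\xi)-\eps$. The point $y:=m(x,\xi_I,\xi)$ lies in $X\cap I(x,\xi)$ and satisfies $\pi_I(y)=\xi_I$. Hence $d(x,y)>d(x,\xi)-\eps$, and $d(y,\xi)<\eps$ by \eqref{additive}. As $X$ is complete, we conclude that $\xi\in X$. Thus $X$ is a component, and Proposition~\ref{rank} applies to all the others.
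\end{proof}

\section{Ultrafilters and duality.}

\subsection{The measure on halfspaces.}\label{measure}

Here we recall the objects appearing in Theorems~\ref{duality} and~\ref{models}. Let $X$ be a median space and $\mscr{H}$ its set of halfspaces. Write $\s_x$ for the set of halfspaces containing $x$, and $\mscr{H}(x|y):=\s_y\setminus\s_x$. The halfspaces that cut $I=I(x,y)$ form the set $\mscr{H}(I)=\mscr{H}(x|y)\sqcup\mscr{H}(y|x)$, and
\begin{equation}\label{local}
\s_z\cap\mscr{H}(I)=\s_{\pi_I(z)}\cap\mscr{H}(I)\quad\text{for all }z\in X.
\end{equation}
An \emph{ultrafilter} is a set of pairwise-intersecting halfspaces that contains a side of every wall. For $E\cu\mscr{H}$, let $w(E)$ be the set of walls with a side in $E$, and set $\mscr{W}(x|y):=w(\mscr{H}(x|y))$.

By \cite[Section~5]{CDH}, finite disjoint unions of sets $\mscr{W}(x|y)$ form a ring, and Carath\'eodory's construction gives a measure $\mu$ on the generated $\s$-algebra with $\mu(\mscr{W}(x|y))=d(x,y)$. By construction, each set of finite measure is covered by countably many $\mscr{W}(x|y)$. Fix $o\in X$. An ultrafilter $\s$ is \emph{admissible} if $w(\s\setminus\s_o)$ is measurable and has finite measure. The space $\mc{M}(X)$ consists of the admissible ultrafilters with the distance $\mu(w(\s\setminus\tau))$, those at distance zero being identified. The embedding $X\hookrightarrow\mc{M}(X)$ is $x\mapsto\s_x$.

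Following \cite{Fio}, we pass from walls to halfspaces. On the $\s$-algebra generated by the sets $\mscr{H}(x|y)$, define the measure
\[\nu(E):=\mu(w(E\cap\s_o))+\mu(w(E\setminus\s_o)),\]
and take its completion. It is invariant under $\mf{h}\mapsto\mf{h}^*$. For $p=m(o,x,y)$, we have $\mscr{H}(x|y)\cap\s_o=\mscr{H}(x|p)$ and $\mscr{H}(x|y)\setminus\s_o=\mscr{H}(p|y)$. So $\nu$ is well defined and $\nu(\mscr{H}(x|y))=d(x,y)$.

Let $\mc{S}$ be the directed family of finite unions of sets $\mscr{H}(I)$. A set $E\cu\mscr{H}$ is \emph{morally measurable} if $E\cap S$ is measurable for all $S\in\mc{S}$; this holds, for instance, for each $\s_x$. Such sets form a $\s$-algebra, on which
\[\wh{\nu}(E):=\sup_{S\in\mc{S}}\nu(E\cap S)\]
is a directed supremum of measures, hence a measure. It is the measure of \cite[Section~3.1]{Fio}, as each $S\in\mc{S}$ is a finite disjoint union of sets $\mscr{H}(x|y)$.

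For morally measurable ultrafilters, we set
\[d(\s,\tau):=\wh{\nu}(\s\setminus\tau)=\tfrac{1}{2}\cdot\wh{\nu}(\s\triangle\tau),\]
and we define medians by majority vote. Admissible ultrafilters differ from $\s_o$ by a measurable set, so they are morally measurable. If $\s,\tau$ are admissible, the covering property of $\mu$ gives
\[d(\s,\tau)=\sup_{S\in\mc{S}}\mu\big(w(\s\setminus\tau)\cap w(S)\big)=\mu(w(\s\setminus\tau)),\]
which is their distance in $\mc{M}(X)$.

\subsection{Compact families of halfspaces.}\label{proof of duality}

We give $\mscr{H}\cu\{0,1\}^X$ the product topology, so that each $\s_x$ is clopen. The set $\mscr{H}(x|y)$ consists of the morphisms $X\ra\{0,1\}$ taking $x$ to $0$ and $y$ to $1$. These are closed conditions in $\{0,1\}^X$, so $\mscr{H}(x|y)$ is compact. Hence every $S\in\mc{S}$ is compact.

\begin{lem}\label{compact Helly}
If $\mc{K}\cu\mscr{H}$ is compact and any two of its elements intersect, then $\mc{K}\cu\s_z$ for some $z\in X$.
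\end{lem}
\begin{proof}
The open sets $\s_x\times\s_x$ cover $\mc{K}\times\mc{K}$. So there is a finite set $F\cu X$ such that the sets $\mf{h}\cap F$, with $\mf{h}\in\mc{K}$, intersect pairwise. There are only finitely many such sets, so their convex hulls have a common point $z$, by (H). This point lies in every $\mf{h}\in\mc{K}$.
\end{proof}

\begin{lem}\label{approximation}
Let $E$ be a morally measurable subset of an ultrafilter, with $\wh{\nu}(E)<+\infty$. For every $\eps>0$, there exists $z\in X$ with $\wh{\nu}(E\setminus\s_z)<\eps$.
\end{lem}
\begin{proof}
By Lemma~\ref{compact Helly}, it suffices to find a compact measurable set $\mc{K}\cu E$ with $\wh{\nu}(E\setminus\mc{K})<\eps$. By the definition of $\wh{\nu}$, we may assume that $E$ is contained in some $S\in\mc{S}$.

Since $S$ is compact and has finite measure, the usual proof of inner regularity applies. Namely, consider the measurable sets $A\cu S$ such that both $A$ and $S\setminus A$ can be approximated in measure by compact measurable subsets. They form a $\s$-algebra. It contains the null sets and the clopen sets $\mscr{H}(x|y)\cap S$, hence all measurable subsets of $S$.
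\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
Let $\s$ be any morally measurable ultrafilter with $d(\s,\s_o)<+\infty$, and let $\eps>0$. Apply Lemma~\ref{approximation} to $E:=\s\setminus\s_o$ to obtain a point $y$. Apply it again to $E':=\s\setminus(\s_o\cap\s_y)$, which also has finite measure, to obtain a point $z$. A halfspace that misses $p:=m(o,y,z)$ misses at least two of $o,y,z$, so
\[\s\setminus\s_p\cu(E\setminus\s_y)\cup(E'\setminus\s_z).\]
Hence $d(\s,\s_p)<2\eps$, and $X$ is dense in $\mc{M}(X)$. If $X$ is complete, it is also closed.
\end{proof}

\subsection{Boundary points as ultrafilters.}\label{ultra}

It remains to compare $\overline X$ with the space of all morally measurable ultrafilters.

\begin{proof}[Proof of part~3 of Theorem~\ref{models}]
Given $\xi\in\overline X$, let $\s_{\xi}$ be the set of halfspaces $\mf{h}$ that contain $\xi_I$, where $I$ is an interval cut by $\mf{h}$. Lemma~\ref{key} and \eqref{local} show that the choice of $I$ is irrelevant, and that any two elements of $\s_{\xi}$ intersect. Thus $\s_{\xi}$ is an ultrafilter and
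\[\s_{\xi}\cap\mscr{H}(I)=\s_{\xi_I}\cap\mscr{H}(I)\quad\text{for all }I.\]
It follows that $\s_{\xi}$ is morally measurable, and that $\xi\mapsto\s_{\xi}$ is a morphism extending $x\mapsto\s_x$.

We have $(\s_{\eta}\setminus\s_{\xi})\cap\mscr{H}(I)=\mscr{H}(\xi_I|\eta_I)$, so $d(\s_{\xi},\s_{\eta})\geq d(\xi,\eta)$. Conversely, given $S=\mscr{H}(I_1)\cup\dots\cup\mscr{H}(I_n)$, take $K$ as in Lemma~\ref{one interval}. By \eqref{local}, the set $(\s_{\eta}\setminus\s_{\xi})\cap S$ is contained in $\mscr{H}(\xi_K|\eta_K)$, whose measure is at most $d(\xi,\eta)$. So $\xi\mapsto\s_{\xi}$ preserves distances.

Finally, let $\s$ be a morally measurable ultrafilter and $I$ an interval. Lemma~\ref{approximation} provides points $z_n$ such that
\[\nu\big((\s\triangle\s_{z_n})\cap\mscr{H}(I)\big)=2\cdot\nu\big((\s\cap\mscr{H}(I))\setminus\s_{z_n}\big)\longrightarrow 0.\]
By \eqref{local}, we can take $z_n\in I$. For $u,v\in I$, the set $\s_u\triangle\s_v$ lies in $\mscr{H}(I)$ and has measure $2\cdot d(u,v)$. Hence $(z_n)$ is Cauchy, and its limit $\xi_I$ is the only point of $I$ whose ultrafilter coincides with $\s$ almost everywhere on $\mscr{H}(I)$. If $I\cu J$, the point $\pi_I(\xi_J)$ has this property too, again by \eqref{local}. So $\xi:=(\xi_I)_I$ lies in $\overline X$, and $d(\s,\s_{\xi})=0$.
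\end{proof}

\end{document}
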